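\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{1D non-Hermitian quasicrystals and quantized topological markers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local topological markers give the charge pumped through a 1D system without using translational symmetry. Sykes and Barnett introduced such a marker for aperiodic chains. They found numerically that its error falls off as the inverse size of the region sampled, and suggested that it also applies to non-Hermitian chains. Here we construct a marker whose change over a cycle equals the topological index exactly once the window exceeds a fixed length, and which follows the bulk polarization with exponentially small error. We prove this for finite-range quasiperiodic, substitution and random chains, Hermitian or not. The only spectral assumption is that open samples have a bounded number of eigenvalues per edge in a line gap, so the skin effect may be arbitrarily strong. Bulk-boundary correspondence and a Diophantine equation follow. For the earlier marker we prove the inverse-size law when the infinite chain has a line gap, and we solve a nonreciprocal Rice-Mele cycle in which that marker diverges exponentially.
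\end{abstract}

\maketitle

\section{Introduction}

A gapped 1D system taken slowly around a cycle transports an integer charge \cite{thouless,niu}. In a crystal this integer is a Chern number. Quasicrystals and other aperiodic chains have no Brillouin zone, and for them one would like to read the integer off from a finite region in real space, as the Chern marker does in 2D \cite{bianco}.

Sykes and Barnett built a 1D marker from the adiabatic evolution operator \cite{sb1} and then adapted it to aperiodic chains \cite{sb2}. In their numerical examples its change over a period approaches the index with an error of order $1/N_\R$, where $N_\R$ is the number of sites sampled. They expected it to work for non-Hermitian systems as well, and left this open.

Much is known for Hermitian chains. Quantization without periodicity has been proved \cite{bgo,sbt}, and the integer can be obtained from Kitaev's flow of a unitary \cite{kitaev} or from a Bott index \cite{yoshii}. It is tied to edge states and boundary charges \cite{hatsugai,park}, and a local marker for interacting pumps has recently been proposed \cite{streda}. In the Hermitian case a gap bounds the resolvent, and this makes the projector onto the occupied states exponentially local \cite{ct}.

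That step fails in the presence of the non-Hermitian skin effect \cite{yao,kunst}. Open samples can have a wide gap while the infinite chain has none, and their projectors can grow exponentially with distance. For periodic chains one can use non-Bloch band theory \cite{yao,yokomizo} or transfer matrices \cite{ksb}, and Zhang \emph{et al.}\ have related the biorthogonal pumped charge to a non-Bloch Chern number \cite{zhang}. Real-space invariants of open samples have been proposed and tested numerically \cite{song,joshi}. The index theorem for the non-Hermitian spectral localizer \cite{cerjan} needs no periodicity, but it assumes a line gap of the infinite system. We know of no earlier quantization theorem for aperiodic chains that assumes a gap only in the open-boundary spectrum.

This paper gives such a theorem, together with a marker that realizes it on a finite window. The starting point is that traces of resolvents depend only on eigenvalues, and that their expansions at large complex energy are local. The independence of these expansions of the boundary condition, and their analytic continuation, were used in \cite{pavliuk} to study densities of states. We carry locality from infinity into the gap by a Schwarz lemma. This is the mechanism by which an absence of zeros gives decay of correlations in statistical mechanics \cite{barvinok,gamarnik,regts}, and it is close in spirit to Gonchar's work on pole-free Pad\'e approximants \cite{gonchar}. A topological pump, however, always has eigenvalues in its gap. Most of the work lies in controlling them and in showing that each edge carries an integer number of them.

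In Sec.~\ref{sec:marker} we recall the earlier marker, define the new one and state the main theorem, which is proved in Sec.~\ref{sec:proof}. Section~\ref{sec:AA} derives the Diophantine equation for non-Hermitian Aubry-Andr\'e models. Section~\ref{sec:RM} treats Rice-Mele models and shows that the earlier marker can fail. Section~\ref{sec:pol} relates both markers to the polarization, and Sec.~\ref{sec:disc} discusses the scope of the results.

\section{Quantized 1D marker}\label{sec:marker}

The quasicrystal marker of \cite{sb2}, in the form proposed there for non-Hermitian systems, is
\begin{equation}\label{old}
M_{1Q}(t)=\frac{1}{N_\R}\tr_\R\big(U^{-1}P\hat xPU\big),\qquad \dot U=[\dot P,P]\,U,\quad U(0)=1 .
\end{equation}
Here $P(t)$ is the spectral projector onto the occupied states, $\hat x$ is the position operator, and $\tr_\R$ sums diagonal elements over an interval $\R$ of $N_\R$ sites. This expression involves matrix elements of $P$ between distant sites, which the skin effect can make very large. Our marker will use only diagonal elements.

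\subsection{The gap condition}

We label all orbitals, including internal ones, by $n\in\Z$ and call them sites. The matrix elements $H_{nn'}(t)$ are complex, continuous and $T$-periodic in $t$, and vanish for $|n-n'|>r$. We choose the origin and unit of energy so that the Fermi line is $\re E=0$ and $\|H(t)\|\le1$. For $Y\subset\Z$, the open sample $H_Y$ is the restriction of the matrix $H$ to $Y$. Eigenvalues are counted with algebraic multiplicity.

\medskip\noindent
\textbf{(G)} There are $0<\Delta\le1$ and an integer $K\ge1$ such that, for every $t$ and every union $Y$ of $k$ finite intervals, $H_Y(t)$ has at most $Kk$ eigenvalues with $|\re E|<\Delta$.
\medskip

In words, the gap holds a bounded number of states per edge. For $r=1$ the intervals decouple, so only single intervals need to be checked. Nothing is assumed about eigenvectors, and exceptional points are allowed.

Condition (G) still lets an isolated impurity level cross the Fermi line in the bulk. Either of the following conditions excludes this.

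\medskip\noindent
\textbf{(R)} The chain is recurrent. That is, for every $t$, $\ell$ and $\epsilon>0$ there are infinitely many $a\in\Z$ with $|H_{n+a,n'+a}(t)-H_{nn'}(t)|<\epsilon$ for all $|n|,|n'|\le\ell$.

\medskip\noindent
\textbf{(B)} For every $t$, each finite principal minor of $(z-H)^{-1}$, defined for $|z|>1$, continues analytically to $|\re z|<\Delta/2$.
\medskip

Condition (R) is purely structural. It holds for periodic and quasiperiodic chains, for chains generated by primitive substitutions and, by Poincar\'e recurrence, for almost every realization of a stationary random chain. We will show that (G) and (R) imply (B). Proposition~\ref{prop:NB} verifies (G) and (B) directly for gapped Hermitian pumps, for periodic pumps with a non-Bloch line gap, and for all their small aperiodic perturbations.

\subsection{Definition and main result}

Take a window $X=[x_-,x_+]$ and cut it between the sites $x-1$ and $x$. Let $\ell=\min(x-x_-,\,x_++1-x)\ge1$ be the length of the shorter part. Let $P_X(s,t)$ be the spectral projector of $H_X(t)$ onto $\re E<s$. For a diagonalizable $H_X$ it is the usual sum $\sum|\psi^R\rangle\langle\psi^L|$. The biorthogonal charge to the right of the cut is
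\begin{equation}
Q_X(x,s,t)=\sum_{n=x}^{x_+}\langle n|P_X(s,t)|n\rangle .
\end{equation}
For Hermitian chains this charge was used as a check in \cite{sb2}, and it is closely related to the quantities studied in \cite{hatsugai,park}. It jumps when an edge state crosses the line $\re E=s$. To remove the jumps we exponentiate it and average over lines that avoid the eigenvalues. Define
\begin{equation}
d(s,t)=\min_{E\in{\rm spec}\,H_X(t)}|s-\re E|,\qquad \eta=\frac{\Delta}{32K},\qquad w=\max(0,\,d-\eta).
\end{equation}
We call $s$ \emph{admissible} if $|s|\le\Delta/8$ and $d(s,t)\ge\eta$. The marker is
\begin{equation}\label{new}
M_X(x,t)=\frac1{2\pi i}\log Z_X(x,t),\qquad
Z_X(x,t)=\frac{\int_{-\Delta/8}^{\Delta/8}ds\;w(s,t)\,e^{2\pi iQ_X(x,s,t)}}{\int_{-\Delta/8}^{\Delta/8}ds\;w(s,t)},
\end{equation}
with the logarithm continuous in $t$.

By (G), $w$ vanishes on a part of the integration range of length at most $2K\eta=\Delta/16$, so the denominator is positive. Since $Q_X$ is continuous wherever $d>0$, the function $Z_X$ is continuous and periodic in $t$. Since $Q_X$ is piecewise constant in $s$, $Z_X$ is a sum of at most $K+1$ terms. It is computed from the instantaneous matrix $H_X(t)$, with no evolution operator.

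\begin{theorem}\label{main}
Assume {\rm(G)}, and either {\rm(R)} or {\rm(B)}. There are continuous complex functions $p_x(t)$ and an integer $C$ such that $p_x(t+T)=p_x(t)+C$ for all $x$ and $t$. There are also positive constants $A,\kappa,\ell_0$, depending only on $r,K,\Delta$, for which the following statements hold.
\begin{enumerate}
\item[(a)] For every admissible $s$, $\ \dist\big(Q_X(x,s,t)-p_x(t),\,\Z\big)\le Ae^{-\kappa\ell}$.
\item[(b)] If $\ell\ge\ell_0$, then $Z_X$ never vanishes, and
\begin{align}
M_X(x,T)-M_X(x,0)&=C,\label{exact}\\
\big|M_X(x,t)-M_X(x,0)-p_x(t)+p_x(0)\big|&\le Ae^{-\kappa\ell}.\label{track}
\end{align}
\item[(c)] Each half-infinite chain has finitely many edge levels in $|\re E|<\Delta/4$. They have positive integer multiplicities and move continuously while in this strip. If $|X|\ge\ell_0$, eigenvalues of $H_X$ can be paired with edge levels of $[x_-,\infty)$ and $(-\infty,x_+]$ so that partners differ by at most $Ae^{-\kappa|X|}$ and nothing in $|\re E|\le\Delta/8$ is unpaired. The net number of edge levels of $[x,\infty)$ that enter the occupied half plane in one period is $C$.
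\item[(d)] The integer $C$ is constant under continuous deformations that preserve the hypotheses with fixed $r,K,\Delta$. The marker is unchanged by any time-dependent diagonal similarity transformation.
\end{enumerate}
\end{theorem}

By (a), $p_x(t)-p_x(0)$ is the biorthogonal charge carried across the cut in the thermodynamic limit, when the state follows the instantaneous projector. We call $p_x$ the bulk polarization at the cut and $C$ the topological index. Equation~\eqref{exact} has no finite-size correction.

\section{Proof of quantization}\label{sec:proof}

The constants $A$ and $\kappa$ depend only on $r,K,\Delta$ and may change from line to line. Constants $A_k$ may also depend on $k$. We suppress $t$ until it is needed.

\subsection{Locality from eigenvalues}

For $0<\delta\le\Delta$, let $\Omega_\delta$ be the Riemann sphere with the two closed rectangles
\[
\delta\le|\re z|\le4-\delta,\qquad|\im z|\le4-\delta
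\]
removed. This domain is connected and contains both infinity and the strip $|\re z|<\delta$. If $\delta'<\delta$ then $\overline{\Omega}_{\delta'}\subset\Omega_\delta$. All eigenvalues lie in the closed unit disc, so those in $\Omega_\Delta$ are exactly the ones counted in (G).

A \emph{pole factor} of degree $D$ is a function
\[
q(z)=\prod_{i=1}^D\frac{z-E_i}{z-2},\qquad|E_i|\le1 .
\]
On $\Omega_\Delta$ we have $|z-2|\ge1$. Hence $q$ is analytic there and, for $0<\epsilon\le1$,
\begin{equation}\label{qb}
|q(z)|\le4^D,\qquad |q(z)|\ge(\epsilon/4)^D\quad\text{if all }|z-E_i|\ge\epsilon .
\end{equation}
For finite $Y$, let $q_Y$ be the pole factor made from the eigenvalues of $H_Y$ in the gap.

We will refer to two facts as \emph{compactness}. A sequence of pole factors of bounded degree has a convergent subsequence. By Montel's theorem, a uniformly bounded sequence of analytic functions on $\Omega_\delta$ converges locally uniformly if its Taylor coefficients at infinity converge.

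\begin{lemma}\label{schwarz}
For $\delta'<\delta$ there is $\kappa>0$ with the following property. If $f$ is analytic on $\Omega_\delta$, $|f|\le B$, and $f=O(|z|^{-m})$ at infinity with $m\ge0$, then $|f|\le Be^{-\kappa m}$ on $\overline\Omega_{\delta'}$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the Green function of $\Omega_\delta$ with pole at infinity. The function $\log|f|+m\gamma$ is subharmonic, bounded above near infinity, and at most $\log B$ at the boundary. It is therefore at most $\log B$ everywhere. Take $\kappa$ to be the minimum of $\gamma$ on $\overline\Omega_{\delta'}$.
\end{proof}

Write $G_Y(z)=(z-H_Y)^{-1}$. For finite $F\subset Y$, let $m_Y(F)$ be the principal minor of $G_Y$ on $F$, with $m_Y(\emptyset)=1$. For finite $Y$, Jacobi's identity gives
\begin{equation}\label{jacobi}
m_Y(F)=\frac{\det(z-H_{Y\setminus F})}{\det(z-H_Y)} ,
\end{equation}
so $q_Ym_Y(F)$ is analytic on $\Omega_\Delta$. The next lemma takes the place of a resolvent bound.

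\begin{lemma}\label{apriori}
Assume {\rm(G)}. If $Y$ is a union of at most $k$ finite intervals and $|F|\le k$, then
\begin{equation}\label{mb}
|q_Y\,m_Y(F)|\le A_k\quad\text{on }\Omega_{\Delta/2}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $F\ne\emptyset$. Put $Y_j=\{n\in Y:\dist(n,F)<2^j\}$, so that $Y_0=F$ and $Y_j=Y$ for large $j$. Define
\[
u_j=\partial_z\log m_{Y_j}(F)=\Tr G_{Y_j\setminus F}-\Tr G_{Y_j},\qquad v_j=u_{j+1}-u_j .
\]
The coefficient of $z^{-n-1}$ in $-u_j$ is the total amplitude of the closed $n$-step walks in $Y_j$ that visit $F$. A walk contributes to $v_j$ only if it also leaves $Y_j$, which takes at least $2^j/r$ steps. Hence $v_j=O(|z|^{-2^j/r})$.

On the other hand, $v_j$ is a sum of at most $k2^{j+4}$ terms $\pm(z-E)^{-1}$. The numbers $E$ are the eigenvalues of four samples, each made of at most $3k$ intervals. The product $q^{(j)}$ of their pole factors has degree at most $K'=12Kk$. If $E$ is in the gap, its pole is cancelled by $q^{(j)}$. Otherwise $E$ is at distance at least $\Delta/8$ from $\Omega_{7\Delta/8}$. Thus $|q^{(j)}v_j|\le A_k2^j$ on $\Omega_{7\Delta/8}$, and Lemma~\ref{schwarz} gives
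\begin{equation}\label{vj}
|q^{(j)}v_j|\le A_k\,2^je^{-\kappa2^j}\quad\text{on }\overline\Omega_{3\Delta/4}.
\end{equation}

Set $\epsilon_j=2^{-j}\Delta/(32K')$. Choose $\delta\in[\Delta/2,3\Delta/4]$ such that $\big|\delta-|\re E|\big|\ge\epsilon_j$ for every $j\ge0$ and every zero $E$ of $q^{(j)}$. This is possible because the excluded values have total length at most $\sum_j2K'\epsilon_j=\Delta/8$. On $\partial\Omega_\delta$ we have $|u_0|=|\Tr G_F|\le k/\epsilon_0$, and \eqref{qb} and \eqref{vj} give
\[
|\partial_z\log m_Y(F)|\le|u_0|+\sum_{j\ge0}A_k\,2^j\,(4/\epsilon_j)^{K'}e^{-\kappa2^j}\le A_k .
\]
Each of the two components of $\partial\Omega_\delta$ has length at most $24$. Each contains a point with $|z|\ge3$, where $\|G_Y\|\le1/2$ and so $|m_Y(F)|\le1$. Integrating from this point gives $|m_Y(F)|\le A_k$ on $\partial\Omega_\delta$. The maximum principle for $q_Ym_Y(F)$ now gives \eqref{mb}.
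\end{proof}

Let $Y$ be an infinite interval. Exhaust it by finite intervals whose pole factors converge, and call the limit $q_Y$. It has degree at most $K$. By compactness every $m_Y(F)$ continues meromorphically from infinity to $\Omega_{\Delta/2}$, and $q_Ym_Y(F)$ is analytic and obeys \eqref{mb}.

\begin{lemma}\label{bulk}
Conditions {\rm(G)} and {\rm(R)} imply {\rm(B)}. Under {\rm(G)} and {\rm(B)}, $|m_\Z(F)|\le A_k$ on $\Omega_{\Delta/3}$ whenever $|F|\le k$.
\end{lemma}

\begin{proof}
Suppose that $m_\Z(F)$ has a pole at $z_0\in\Omega_{\Delta/2}$. For each large $\ell$, use (R) to choose $K+1$ disjoint windows $a_i+[-\ell,\ell]$, $i=0,\dots,K$, on which the entries of $H$ agree with those on $[-\ell,\ell]$ to within $1/\ell$. Let $X$ be a finite interval containing these windows. Put $F_i=F+a_i$ and $X_i=X\setminus(F_0\cup\dots\cup F_{i-1})$. By \eqref{jacobi},
\begin{equation}\label{prod}
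q_X\prod_{i=0}^Km_{X_i}(F_i)=q_X\,m_X(F_0\cup\dots\cup F_K),
\end{equation}
which is analytic.

As $\ell\to\infty$, the Taylor coefficients of each $m_{X_i}(F_i)$ tend to those of $m_\Z(F)$. The number of intervals in $X_i$ stays bounded. Pass to a subsequence on which all $q_{X_i}$ converge, and let $q$ be the limit of $q_X$. By Lemma~\ref{apriori} and compactness, \eqref{prod} converges to $q\,m_\Z(F)^{K+1}$ locally uniformly off a finite set. By the maximum principle it converges across that set too, so the limit is analytic at $z_0$. This is impossible, since $m_\Z(F)^{K+1}$ has a pole of order at least $K+1$ and $q$ has degree at most $K$.

For the second claim, choose $\delta\in[\Delta/3,\Delta/2)$ at distance at least $\Delta/(24K)$ from $|\re E|$ for each zero $E$ of $q_\Z$. Then \eqref{qb} and \eqref{mb} bound $m_\Z(F)$ on $\partial\Omega_\delta$, and by (B) the maximum principle applies.
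\end{proof}

From now on we assume (G) and (B), and set $q_\Z=1$. For $\bn=(n_1,\dots,n_k)\in Y^k$, with repetitions allowed, define the symmetrized loop
\begin{equation}
L_Y(\bn)=\frac1{k!}\sum_{\pi\in S_k}G_Y(n_{\pi1},n_{\pi2})\,G_Y(n_{\pi2},n_{\pi3})\cdots G_Y(n_{\pi k},n_{\pi1}).
\end{equation}
In particular $L_Y(n)=G_Y(n,n)$. These loops decay even when individual matrix elements of $G_Y$ grow.

\begin{lemma}\label{local}
Let $Y,Y'$ be finite or infinite intervals containing $n_1,\dots,n_k$, and let $Y\triangle Y'$ be their symmetric difference. On $\Omega_{\Delta/4}$,
\begin{align}
|q_Y^k\,L_Y(\bn)|&\le A_k\exp\big(-\kappa\max_{i,j}|n_i-n_j|\big),\label{decay}\\
|(q_Yq_{Y'})^k\,(L_Y-L_{Y'})(\bn)|&\le A_k\exp\big(-\kappa\max_i\dist(n_i,Y\triangle Y')\big).\label{diff}
\end{align}
\end{lemma}

\begin{proof}
Expanding the logarithm shows that $(-1)^{k-1}(k-1)!\,L_Y(\bn)$ is the coefficient of $\epsilon_1\cdots\epsilon_k$ in
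\[
\log\det\Big(1+\sum_i\epsilon_i|n_i\rangle\langle n_i|\,G_Y\Big).
\]
So $L_Y(\bn)$ is a polynomial of degree at most $k$ in the minors $m_Y(F)$ with $F\subset\{n_1,\dots,n_k\}$, and its coefficients are bounded in terms of $k$. By Lemmas~\ref{apriori} and \ref{bulk}, $q_Y^kL_Y(\bn)$ is analytic and bounded by $A_k$ on $\Omega_{\Delta/3}$.

At infinity, $L_Y(\bn)$ is a sum over closed walks in $Y$ through all the $n_i$, with a factor $1/z$ for each step. In $L_Y-L_{Y'}$ only walks that also visit $Y\triangle Y'$ remain. A step has length at most $r$, so Lemma~\ref{schwarz} gives both bounds.
\end{proof}

\subsection{Edge levels}

For the half chain $Y=[x,\infty)$ define
\begin{equation}\label{sigma}
\sigma_x(z)=\sum_{n\ge x}(L_Y-L_\Z)(n).
\end{equation}
By \eqref{diff} this function is meromorphic on $\Omega_{\Delta/4}$, and $|q_Y\sigma_x|\le A$. We call its poles the \emph{edge levels} of $Y$. The residue at a pole is the total biorthogonal weight bound to the edge at that energy, and we call it the multiplicity. The mirror construction for $(-\infty,x]$ gives a function $\bar\sigma_x$.

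The eigenvalues of a finite sample only reveal the sum of the weights at its two ends. We need each weight to be an integer separately.

\begin{lemma}\label{integer}
Every pole of $\sigma_x$ or $\bar\sigma_x$ is simple, with residue in $\{1,\dots,K\}$.
\end{lemma}

\begin{proof}
It suffices to treat $\sigma_x$. Put $\tau_k=\sum_{\bn\in Y^k}(L_Y-L_\Z)(\bn)$, so that $\tau_1=\sigma_x$. By Lemma~\ref{local}, this sum and the lattice sums below converge locally uniformly off the zeros of $q_Y$.

For finite $W\subset Y$, the expansion of $\log\det$ gives an identity of formal power series in $\epsilon$:
\[
\exp\Big[\sum_{k\ge1}\frac{(-1)^{k-1}\epsilon^k}{k}\sum_{\bn\in W^k}(L_Y-L_\Z)(\bn)\Big]
=\frac{\sum_{F\subset W}\epsilon^{|F|}m_Y(F)}{\sum_{F\subset W}\epsilon^{|F|}m_\Z(F)} .
\]
The denominator has analytic coefficients and constant term $1$. Hence every coefficient of the ratio becomes analytic when multiplied by a single factor $q_Y$. By the maximum principle this persists as $W$ increases to $Y$. Every coefficient of
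\begin{equation}\label{series}
\exp\Big[\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\,\epsilon^k\tau_k\Big]
\end{equation}
therefore has poles of order at most $K$.

Next, $\partial_zG_Y=-G_Y^2$ gives $\partial_zL_Y(\bn)=-k\sum_{n'\in Y}L_Y(\bn,n')$, and likewise for $\Z$. These identities hold at large $z$ and extend by analytic continuation. Subtracting them and summing over $\bn$ gives
\[
\partial_z\tau_k=-k\,\tau_{k+1}+k\sum_{\bn\in Y^k}\sum_{n'<x}L_\Z(\bn,n') .
\]
The last term is analytic by \eqref{decay}. By induction, $\tau_k$ differs from $(-\partial_z)^{k-1}\sigma_x/(k-1)!$ by an analytic function. Multiplying \eqref{series} by a suitable series with analytic coefficients thus turns it into
\[
\exp\Big[\sum_{k\ge1}\frac{\epsilon^k}{k!}\,\partial_z^{k-1}\sigma_x\Big]=\sum_{k\ge0}\frac{\epsilon^k}{k!}B_k,\qquad B_k=(\partial_z+\sigma_x)^k\,1 .
\]
This equality is the Taylor expansion of $f(z+\epsilon)/f(z)$, where locally $f'/f=\sigma_x$. It follows that every $B_k$ has poles of order at most $K$.

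If $\sigma_x$ had a pole of order $m\ge2$, then $B_k$ would have a pole of order $km$ there, which is impossible for large $k$. At a simple pole $z_0$ with residue $\nu\ne0$, the coefficient of $(z-z_0)^{-K-1}$ in $B_{K+1}$ is $\nu(\nu-1)\cdots(\nu-K)$. This must vanish, so $\nu\in\{1,\dots,K\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\emph{The polarization.} For $|s|<\Delta/4$, let $\Gamma_s\subset\Omega_{\Delta/4}$ be the counterclockwise boundary of the rectangle $-5\le\re z\le s$, $|\im z|\le5$. When no edge level lies on $\Gamma_s$, put
\begin{equation}
I_x(s,t)=-\frac1{2\pi i}\oint_{\Gamma_s}\sigma_x(z,t)\,dz .
\end{equation}
By Lemma~\ref{integer}, $e^{2\pi iI_x}$ does not depend on $s$.

Each Taylor coefficient of $\sigma_x$ at infinity is a polynomial in finitely many matrix elements, and so is continuous in $t$. Let $t_j\to t$. The bound $|q_Y\sigma_x|\le A$ and compactness show that every subsequence has a further subsequence on which $\sigma_x(\cdot,t_j)\to\sigma_x(\cdot,t)$, locally uniformly off a finite set. The sum of the residues in a small disc about each point of that set is an integer, so it is eventually equal to its limit. Residues are positive and cannot cancel. Hence the edge levels move continuously, and $I_x$ is continuous wherever it is defined.

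We define $p_x(t)$ to be a continuous solution of $e^{2\pi ip_x}=e^{2\pi iI_x}$. Since the right side is periodic, $p_x(t+T)-p_x(t)$ is a constant integer $C_x$.

\emph{Part (a).} Let $X'=[x,x_+]$ and $Y=[x,\infty)$. We have
\begin{align*}
\sum_{n\in X'}(L_X-L_{X'})(n)+\sigma_x
={}&\sum_{x\le n<x+\ell/2}\big[(L_X-L_\Z)-(L_{X'}-L_Y)\big](n)\\
&+\sum_{x+\ell/2\le n\le x_+}(L_X-L_{X'})(n)+\sum_{n\ge x+\ell/2}(L_Y-L_\Z)(n).
\end{align*}
By \eqref{diff}, the product of this function with $q_Xq_{X'}q_Y$ is at most $Ae^{-\kappa\ell}$ in modulus.

Given an admissible $s$, choose $s'$ within $\eta/2$ of $s$ and at distance at least $\eta/(12K)$ from the real parts of the zeros of $q_Xq_{X'}q_Y$. This is possible because there are at most $3K$ zeros. Replacing $s$ by $s'$ does not change $Q_X$. Now integrate around $\Gamma_{s'}$ and divide by $2\pi i$. On the left, the $L_X$ terms give $Q_X$, the $L_{X'}$ terms count eigenvalues of $H_{X'}$ and give an integer, and $\sigma_x$ gives $-I_x(s',t)$. With \eqref{qb} this proves (a).

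\emph{Independence of the cut.} The bulk density $\rho_n(t)=(2\pi i)^{-1}\oint_{\Gamma_0}L_\Z(n)\,dz$ is periodic, and it is continuous by compactness. For admissible $s$, \eqref{qb} and \eqref{diff} give
\begin{equation}\label{density}
\big|\langle n|P_X(s,t)|n\rangle-\rho_n(t)\big|\le Ae^{-\kappa\dist(n,\,\Z\setminus X)} .
\end{equation}
Subtract (a) at $x+1$ from (a) at $x$, and let $X$ increase to $\Z$. This gives
\begin{equation}\label{cont}
p_x(t)-p_{x+1}(t)-\rho_x(t)\in\Z .
\end{equation}
The left side is continuous and hence constant. Therefore $C_x=C_{x+1}$, and we call the common value $C$.

\emph{Parts (b) and (d).} Only admissible $s$ contribute to \eqref{new}. By (a), for large $\ell_0$ and $\ell\ge\ell_0$,
\[
\big|Z_X\,e^{-2\pi ip_x}-1\big|\le Ae^{-\kappa\ell}\le\tfrac12 .
\]
Up to a constant, $2\pi i(M_X-p_x)$ is then the principal logarithm of $Z_Xe^{-2\pi ip_x}$. This logarithm is periodic and exponentially small, which proves \eqref{exact} and \eqref{track}. During a deformation $Z_X$ varies continuously and stays nonzero, so its winding number is constant. A diagonal similarity changes neither the eigenvalues of $H_X$ nor the diagonal of $P_X$.

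\emph{Part (c).} Let $Y=[x_-,\infty)$, $\bar Y=(-\infty,x_+]$ and
\begin{align*}
f&=\Tr G_X-\sum_{n\in X}L_\Z(n)-\sigma_{x_-}-\bar\sigma_{x_+}\\
&=\sum_{n\in X}(L_X-L_Y-L_{\bar Y}+L_\Z)(n)-\sum_{n>x_+}(L_Y-L_\Z)(n)-\sum_{n<x_-}(L_{\bar Y}-L_\Z)(n).
\end{align*}
In the left half of $X$, pair $L_X$ with $L_Y$ and $L_{\bar Y}$ with $L_\Z$. In the right half, pair $L_X$ with $L_{\bar Y}$ and $L_Y$ with $L_\Z$. Then \eqref{diff} gives $|q_Xq_Yq_{\bar Y}f|\le Ae^{-\kappa|X|}$.

Surround each zero of $q_Xq_Yq_{\bar Y}$ by a disc of radius $e^{-\kappa|X|/(6K)}$. For large $|X|$, any connected cluster of discs that meets $|\re z|\le\Delta/8$ lies inside $\Omega_{\Delta/4}$, and $|f|\le Ae^{-\kappa|X|/2}$ on its boundary. The sum of the residues of $f$ in the cluster is the number of eigenvalues minus the number of edge levels. It is an integer of modulus less than one, so it is zero. This gives the pairing.

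Finally, consider the integer $\mathcal N(s,t)=p_x(t)-I_x(s,t)$. It is locally constant while no edge level has real part $s$, and it increases by the multiplicity when $s$ passes a level from left to right. Its increment in time is therefore the spectral flow, the net number of levels that have crossed into $\re E<s$. For any line free of levels at $t=0$ we have $\mathcal N(s,T)-\mathcal N(s,0)=C$. \qed

\subsection{A sufficient condition for the gap}

Write $H^\mu=e^{\mu\hat x}He^{-\mu\hat x}$. In the next statement the imaginary gauge $\mu$ may depend on energy as well as on time.

\begin{proposition}\label{prop:NB}
Let $H(t)$ be norm continuous. Suppose that there is a bounded continuous real function $\mu(z,t)$ such that $z-H^{\mu(z,t)}(t)$ is invertible on $\ell^2(\Z)$ whenever $|\re z|\le2\Delta$. Then {\rm(B)} holds, and {\rm(G)} holds for some $K$. This hypothesis survives every sufficiently small norm-continuous perturbation of range $r$.
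\end{proposition}

\begin{proof}
Where it is defined, $\mathcal G_{nn'}=e^{-\mu(n-n')}\langle n|(z-H^\mu)^{-1}|n'\rangle$ is analytic in complex $\mu$. It is unchanged by imaginary shifts of $\mu$, so it is locally independent of $\mu$. Setting $\mu=\mu(z,t)$ therefore gives an analytic function of $z$ on the strip. At large $z$ this function is the ordinary resolvent, which proves (B).

Let $Y$ be a union of $k$ finite intervals and let $V$ consist of the hoppings between $Y$ and its complement. Then $\|V\|\le1$, and $V$ acts on at most $4rk$ sites. The function
\[
f(z)=\det(1+\mathcal GV)=\det\big(1+(z-H^\mu)^{-1}V^\mu\big)
\]
is analytic. It satisfies $|f|\le B^k$ for $|\re z|<2\Delta$ and $|\im z|<4$, with $B$ independent of $Y$ and $t$. Also $|f(3i)|\ge2^{-4rk}$, because $\|(3i-H)^{-1}\|\le1/2$. Map this rectangle conformally to a disc centered at the image of $3i$. Jensen's formula then bounds the number of zeros in $|\re z|\le\Delta$, $|\im z|\le1$ by a constant times $k$.

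By the Weinstein-Aronszajn formula \cite{kato}, the order of a zero of $f$ is the algebraic multiplicity of that point as an eigenvalue of $(H-V)^\mu$. This operator has $H_Y^\mu$ as a direct summand, which proves (G). The inverses $(z-H^\mu)^{-1}$ are uniformly bounded, so stability follows from a Neumann series.
\end{proof}

Taking $\mu=0$ covers every norm-continuous gapped Hermitian pump of finite range. For a periodic chain with Bloch Hamiltonian $H(\beta,t)$, an energy $z$ lies off the non-Bloch bands \cite{yokomizo} when $\det(z-H(\beta,t))$ has neither zeros nor winding on some circle $|\beta|={\rm const}$. The allowed values of $\log|\beta|$ form an interval. Each remains allowed for nearby $(z,t)$, and zero is allowed at large $z$. A partition of unity then supplies $\mu(z,t)$ throughout a non-Bloch line gap.

\section{Aubry-Andr\'e model}\label{sec:AA}

In \cite{sb2} the marker was tested against the Diophantine equation of the Hermitian Aubry-Andr\'e model. We can derive that equation for the open-boundary gaps of the general non-Hermitian model
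\begin{equation}\label{AA}
H_{n,n+j}(t)=h_j\big(2\pi bn-2\pi t/T\big),\qquad|j|\le r .
\end{equation}
Here $b$ is irrational and the $h_j$ are arbitrary continuous, complex, $2\pi$-periodic functions.

\begin{proposition}
If \eqref{AA} satisfies {\rm(G)}, then as $|X|\to\infty$ the fraction of eigenvalues of $H_X(t)$ with $\re E<0$ converges to a number $\bar\rho$ independent of $t$, and
\begin{equation}\label{dioph}
\bar\rho=Cb+m,\qquad m\in\Z .
\end{equation}
\end{proposition}

\begin{proof}
The model satisfies (R). A shift by one site is the same as $t\to t-bT$. Hence $\rho_n(t)=\rho_0(t-nbT)$, and $p_1(t)-p_0(t-bT)$ is a constant integer. By \eqref{density} and (G), the number of occupied states is $\sum_{n\in X}\rho_n(t)+O(1)$. Equidistribution then gives $\bar\rho=T^{-1}\int_0^T\rho_0\,dt$. Equation~\eqref{cont} becomes $\rho_0(t)=p_0(t)-p_0(t-bT)+m$. Since $p_0(t)-Ct/T$ is periodic, averaging over $t$ gives \eqref{dioph}.
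\end{proof}

Because $b$ is irrational, the filling of the gap determines $C$. It therefore fixes both the change in the marker and the flow of the edge states.

\section{Rice-Mele models}\label{sec:RM}

The modified Rice-Mele chains of \cite{yoshii,sb2} have nearest-neighbor hopping modulated by the Fibonacci, silver mean, Thue-Morse or period-doubling sequence. These substitutions are primitive, so the associated two-sided chains satisfy (R). This remains true when the amplitudes assigned to the letters are complex and nonreciprocal. Theorem~\ref{main} thus applies as soon as open segments have boundedly many eigenvalues in the gap. We now show that $M_{1Q}$ can fail under these conditions, even for a periodic chain.

\subsection{A cycle on which the earlier marker diverges}

Take an open chain with $N$ cells, where cell $n$ contains the sites $2n-1$ and $2n$. Let $S$ be the truncated shift on cells, with $S|n\rangle=|n+1\rangle$ and $S|N\rangle=0$. In blocks of odd and even sites, set
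\begin{equation}\label{RM}
H(u,v)=\begin{pmatrix}-1&-vS\\u&1\end{pmatrix}.
\end{equation}
This is a Rice-Mele chain with rightward hopping only. We omit the rescaling to unit norm, which affects no projector. In the first half of the cycle, $(u,v)$ follows the square
\[
(0,0)\to(\sqrt\lambda,0)\to(\sqrt\lambda,\sqrt\lambda)\to(0,\sqrt\lambda)\to(0,0),
\]
parametrized smoothly. In the second half it follows the same square with $H$ replaced by its transpose, so the hopping is leftward.

Every open sample is triangular, with eigenvalues $\pm1$. Thus (G) and (R) hold, and there are no states in the gap at all. The diagonal of $P_X$ is $1$ on odd sites and $0$ on even sites at all times. No charge moves, $Z_X=1$, and $C=0$.

\begin{proposition}\label{prop:fail}
Fix $\lambda>1$ and $\epsilon>0$, and let $\R$ be any interval of whole cells with $n\le(1-\epsilon)N$. There is $c>0$ such that, for all large $N$,
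\begin{equation}
M_{1Q}(T)-M_{1Q}(0)\ge c\,N^{-7/2}\lambda^{2N}.
\end{equation}
\end{proposition}

\begin{proof}
All blocks in \eqref{RM} commute. We have $H^2=\E^2$, where $\E=\sqrt{1-uvS}$ is defined by its terminating power series. The projector is $P=\Psi_R\Psi_L$, with
\[
\Psi_R=\begin{pmatrix}1\\-u/(1+\E)\end{pmatrix},\qquad
\Psi_L=\frac1{2\E}\begin{pmatrix}1+\E,&vS\end{pmatrix},\qquad\Psi_L\Psi_R=1 .
\]
Write $U(t)\Psi_R(0)=\Psi_R(t)V(t)$. Since $P[\dot P,P]P=0$, we have $dV=-\mathcal AV$ with $\mathcal A=\Psi_L\,d\Psi_R$. The connection $\mathcal A$ vanishes on the sides $u=0$ and $v=0$. On the other two sides, $uvS=1-\E^2$ gives
\[
\mathcal A=\frac{d\E}{2\E}-\frac{d\E}{1+\E}\quad(u\text{ fixed}),\qquad
\mathcal A=\frac{d\E}{2\E}\quad(v\text{ fixed}).
\]
The first half cycle therefore acts on the odd sites as $V_1=\Phi(\lambda S)$, where
\[
\Phi(\zeta)=\tfrac12\big(1+\sqrt{1-\zeta}\big).
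\]
Transposing $P$ replaces $U$ by $(U^{-1})^\tp$. The second half cycle thus acts as $V_2=\Phi(\lambda S^\tp)^{-1}$.

Let $\hat n$ be the cell position. Then $\hat x=2\hat n-1$ on odd sites, $[\hat n,S]=S$ and $[\hat n,S^\tp]=-S^\tp$. It follows that
\[
V_1^{-1}\hat nV_1=\hat n-\theta(\lambda S),\qquad V_2^{-1}\hat nV_2=\hat n-\theta(\lambda S^\tp),\qquad
\theta(\zeta)=-\frac{\zeta\Phi'}{\Phi}=\frac12\Big(\frac1{\sqrt{1-\zeta}}-1\Big).
\]
The matrix $\theta(\lambda S)$ has zero diagonal. Let $f_j$, $g_j$ and $\theta_j$ be the Taylor coefficients of $1/\Phi$, $\Phi$ and $\theta$. The contribution of cell $n$ to the change in $\tr_\R(U^{-1}P\hat xPU)$ is
\begin{equation}\label{Dn}
D_n=-2\langle n|V_1^{-1}\theta(\lambda S^\tp)V_1|n\rangle=-2\sum_{j=0}^{n-1}\sum_{k=0}^{N-n}f_j\,g_k\,\theta_{j+k}\,\lambda^{2(j+k)} .
\end{equation}
Here $f_0=g_0=1$, $\theta_0=0$, and for $j\ge1$
\[
f_j=\frac{4^{-j}}{j+1}\binom{2j}j,\qquad g_j=-\frac{f_{j-1}}4,\qquad\theta_j=\frac{4^{-j}}2\binom{2j}j .
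\]

Every term of \eqref{Dn} with $k\ge1$ contributes positively. The terms with $k=0$ contribute at least $-\lambda^{2n-2}$ in total, since $\sum_jf_j=2$ and $\theta_j\le1/4$. Of the positive terms, keep only $j=n-1$, $k=N-n$. The bound $4^{-j}\binom{2j}j\ge1/(2\sqrt j)$ then gives, for $n<N$,
\[
D_n\ge c_0N^{-7/2}\lambda^{2N-2}-\lambda^{2n-2}
\]
with an absolute constant $c_0>0$. The first term dominates for $n\le(1-\epsilon)N$ and large $N$. Averaging over $\R$ proves the claim.
\end{proof}

The non-Hermitian extension suggested in \cite{sb2} is thus false for general open chains. Exceptional points are not the cause. At any fixed $N$, a sufficiently weak quasiperiodic on-site potential makes all eigenvalues simple. It changes $M_{1Q}$ as little as we like and leaves $Z_X=1$. The value $\lambda=1$ is where the Bloch bands $\pm\sqrt{1-\lambda e^{ik}}$ first touch the Fermi line.

\subsection{A ladder whose projector is local in no gauge}

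The chain \eqref{RM} can be made local at each instant by a diagonal similarity transformation. Theorem~\ref{main} also covers systems for which this is impossible. Set $u=v=\sqrt\lambda>1$ and consider the ladder $(H+i\gamma)\oplus(H^\tp-i\gamma)$ with $\gamma>2\lambda$. Its Bloch determinant is
\[
(\alpha_-+\lambda\beta^{-1})(\alpha_++\lambda\beta),\qquad\alpha_\pm=(z\pm i\gamma)^2-1 .
\]
For $|\re z|\le1/2$, both $|\alpha_\pm|$ are at least $1/4$ and one is at least $\gamma^2$. There is therefore a circle $\lambda/|\alpha_-|<|\beta|<|\alpha_+|/\lambda$ with no zeros and no winding. Proposition~\ref{prop:NB} applies to this ladder in any fixed on-site basis, and to all its small aperiodic perturbations.

Now use the symmetric and antisymmetric combinations of the two legs as the basis. On the first leg, the block of $P$ on the odd sites is $1+\theta(\lambda S)$, and on the second it is the transpose. Between symmetric odd orbitals $j\ge1$ cells apart we find
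\[
P_{nn'}P_{n'n}=\tfrac14\,\theta_j^2\,\lambda^{2j}.
\]
This product grows exponentially and is invariant under every diagonal similarity. Theorem~\ref{main} therefore cannot be obtained by gauging away the skin effect and then using locality of the projector.

\section{1D markers and polarization}\label{sec:pol}

When the infinite chain itself has a line gap, the two markers measure the same quantity. The following statement proves the $1/N_\R$ error law observed in \cite{sb2}. In the Hermitian case it is a form of Kitaev's flow argument \cite{kitaev}.

\begin{proposition}\label{prop:old}
Let $H(t)$ be continuously differentiable in norm, with no spectrum on the imaginary axis as an operator on $\ell^2(\Z)$. Evaluate \eqref{old} on the infinite chain. Uniformly in $0\le t\le T$ and in the position of $\R$,
\begin{equation}\label{compare}
M_{1Q}(t)-M_{1Q}(0)=\frac1{N_\R}\sum_{x\in\R}\big[p_x(t)-p_x(0)\big]+O(1/N_\R).
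\end{equation}
In particular, $M_{1Q}(T)-M_{1Q}(0)=C+O(1/N_\R)$.
\end{proposition}

\begin{proof}
Rescale so that $\|H\|\le1/2$. Proposition~\ref{prop:NB} applies with $\mu=0$. Put $h=[\dot P,P]$. For small $|\mu|$ the operator $H^\mu$ keeps its gap, so $P^\mu$ and $h^\mu$ are bounded \cite{ct}. By Gr\"onwall's inequality so are $(U^{\pm1})^\mu$. Thus $P$, $h$ and $U^{\pm1}$ have exponentially decaying matrix elements.

Using $P(t)U=UP(0)$, we find
\[
\frac{d}{dt}\,U^{-1}P\hat xPU=U^{-1}P[\hat x,h]PU .
\]
The partial trace $\tr_\R$ of a commutator of two exponentially decaying operators is $O(1)$, since only pairs of sites on opposite sides of an end of $\R$ contribute. We may therefore drop $U^{\pm1}$ at this cost. Let $\Lambda_x$ project onto $[x,\infty)$. Then $[\hat x,h]=\sum_x[\Lambda_x,h]$, and $P[\Lambda_x,h]P$ is exponentially localized near $x$. Hence
\begin{equation}\label{current}
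N_\R\dot M_{1Q}=\sum_{x\in\R}j_x+O(1),\qquad j_x=\Tr\big(P[\Lambda_x,h]P\big).
\end{equation}

It remains to show that $j_x=\dot p_x$. Since $[h,P]=\dot P$, we have $j_x-j_{x+1}=\dot\rho_x$. By \eqref{cont}, the quantity
\begin{equation}\label{defect}
p_x(t)-p_x(t_0)-\int_{t_0}^tj_x\,dt'
\end{equation}
is independent of $x$.

For $t$ near $t_0$, replace $H(t)$ by $H(t_0)+\chi[H(t)-H(t_0)]\chi$, where $\chi$ projects onto a finite interval. These operators are gapped uniformly in $\chi$, and the construction of $p_x$ did not use periodicity in time. Far from the interval the Hamiltonian is static. There $j_x\to0$, and Theorem~\ref{main}(a) with continuity gives $p_x(t)-p_x(t_0)\to0$. So \eqref{defect} vanishes for the modified chain. Now let the interval increase to $\Z$. The polarization differences converge by Theorem~\ref{main}(a), and the currents converge by exponential decay of the resolvents. Thus \eqref{defect} vanishes for $H$, and \eqref{current} gives \eqref{compare}.
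\end{proof}

For a periodic chain of this kind, $C=\int_0^Tj_x\,dt$ and $j_x=\Tr P[\dot P,[\Lambda_x,P]]$. Fourier transformation gives
\[
C=\frac{i}{2\pi}\int_0^Tdt\int_0^{2\pi}dk\;\tr P[\partial_tP,\partial_kP],
\]
which is the Chern number. If the gap is instead present on a circle $|\beta|={\rm const}$ whose radius varies smoothly and periodically in time, Theorem~\ref{main}(d) lets us apply this formula after an imaginary gauge transformation. For a circular generalized Brillouin zone, $C$ is then the non-Bloch Chern number of \cite{zhang}.

\section{Discussion and conclusion}\label{sec:disc}

We have proved that a line gap in the eigenvalues of open samples is enough to quantize the pump of any recurrent finite-range chain. The marker \eqref{new} returns the index exactly from a window of fixed length, and its error for the polarization is exponentially small. The same integer counts the flow of edge states and, in quasiperiodic models, labels the gap. The marker of \cite{sb2} converges with error $O(1/N_\R)$ when the infinite chain is gapped, but it can diverge when only the open samples are.

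For Hermitian chains exact integer invariants were already available \cite{kitaev,bgo,yoshii}. The main advance here is that neither a resolvent bound nor a local projector is required. Both are replaced by the count of eigenvalues in (G).

Several limits should be stated. The constants $\kappa$ and $\ell_0$ are uniform, but we have not optimized them. For $r>1$, condition (G) involves samples with holes, and we do not know whether single intervals would suffice. Our results concern the instantaneous spectral projector. Whether a non-Hermitian system driven at finite speed follows that projector is a separate question, discussed in \cite{zhang}. Finally, the proof uses the fact that the boundary of an interval holds boundedly many states. In higher dimensions this number grows with the sample, and an extension would need a further idea.

\end{document}
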